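# Cross-Validation Need Not Smooth Out Irrelevant Regressors: The Hall–Li–Racine Conjecture for Kernel Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall, Li and Racine proved that least squares cross-validation removes irrelevant regressors from the Nadaraya–Watson estimator by sending their bandwidths to infinity. Their theorem requires the irrelevant regressors to be independent of the relevant ones, and conditional independence has been conjectured to suffice. We show that the conjecture is false, for both continuous and categorical regressors. Counterexamples lie arbitrarily close to every regular independent model with a continuous irrelevant regressor. We also find the limit of the cross-validated bandwidths under general dependence. The rate of convergence still depends only on the number of relevant regressors, and the error can be an arbitrarily small fraction of the error obtained by deleting the irrelevant ones. For the local linear estimator, the conjectured divergence of the bandwidths does hold. The proofs use an oracle property of cross-validation over a continuum of bandwidths that includes infinity.

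## 1 Introduction

Kernel regression with cross-validated bandwidths is used both to fit a regression function and to decide which regressors matter. Given independent copies $(X_i,Y_i)$, $i=1,\dots,n$, of a pair $(X,Y)$ with $p$ regressors, the estimator of Nadaraya (1964) and Watson (1964) is
$$
\hat m_h(x)=\frac{\sum_i K_h(X_i,x)Y_i}{\sum_i K_h(X_i,x)}, \tag{1.1}
$$
where $K_h$ is a product kernel with bandwidths $h_1,\dots,h_p$. A regressor with infinite bandwidth has no effect on the weights and is said to be *smoothed out*.

Write $X=(U,V)$, where $E[Y\mid X]$ depends only on the $q$ coordinates of $U$. Hall, Li and Racine (2007) proved that leave-one-out cross-validation gives $U$ bandwidths of order $n^{-1/(q+4)}$ and asymptotically smooths out all of $V$, provided that
$$
V \text{ is independent of } (U,Y). \tag{1.2}
$$
Regressors in observational data are seldom independent, and the natural definition of irrelevance is
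$$
V \text{ is independent of } Y \text{ given } U. \tag{1.3}
$$
Those authors left this case open, with the expectation, supported by simulations, that their conclusion would persist; see also Li and Racine (2007, Chapter 2). We call this statement the *Hall–Li–Racine conjecture*. Applied work relies on it. For example, Persson et al. (2017) assess conditional independence when selecting confounders by checking whether a cross-validated bandwidth is large.

In this article we settle the conjecture, starting from an idea of Conn and Li (2017). They index the kernel by the inverse bandwidth, so that an infinite bandwidth is an ordinary parameter value. Lipschitz continuity in this parameter then lets them compare cross-validation with the best member of a continuum of estimators, and they obtain fast rates by choosing a comparator with infinite bandwidths. We use the comparison in the opposite direction: if a finite bandwidth is strictly better, cross-validation cannot choose an infinite one.

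A finite bandwidth can be better for a simple reason. The bias of (1.1) involves the gradient of the design density. When $V$ depends on $U$, a mild weighting in $V$ changes the effective density of $U$, and hence the bias, to first order. It raises the variance only to second order. The leading bias of the local linear estimator does not involve the design, and for that estimator the irrelevant bandwidths do diverge.

Section 2 states the results, and Section 3 gives two explicit counterexamples. Section 4 discusses related work and the limits of our analysis. Section 5 proves three lemmas on bias and variance, and Section 6 proves the theorems.

## 2 Main Results

### 2.1 Preliminaries

#### 2.1.1 The Estimators and Their Risk

Let $U\in[0,1]^q$ and $V=(V_1,\dots,V_r)$, with $q,r\ge1$ and $p=q+r$. Each $V_k$ is either continuous, with values in $[0,1]$, or categorical, with values in a finite set of at least two elements. Integrals over categorical coordinates are sums. Let $f$ and $f_U$ be the densities of $X$ and $U$. Put $m(u)=E[Y\mid U=u]$, $\varepsilon=Y-m(U)$ and $\sigma^2(u)=E[\varepsilon^2\mid U=u]$. We write $\partial_j=\partial/\partial u_j$, $m_j=\partial_jm$ and $m_{jj}=\partial_j^2m$.

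The product kernel is
$$
K_h(x',x)=\prod_{j\text{ continuous}}K\Big(\frac{x'_j-x_j}{h_j}\Big)\prod_{j\text{ categorical}}\Big(1-\frac{1\{x'_j\ne x_j\}}{h_j}\Big).
$$
Here $h_j\in(0,\infty]$ for a continuous coordinate and $h_j\in[1,\infty]$ for a categorical one. The customary categorical smoothing parameter is $\lambda_j=1-1/h_j$. Write $h=(h_U,h_V)$, let $T$ be the range of $h_V$, and let $L_t(v',v)$ be the factor of $K_h$ belonging to $V$ when $h_V=t$. The vector $(\infty,\dots,\infty)$ is denoted by $\infty$. Define
$$
\ell_j=\min(h_j,1),\qquad N=n\prod_{j=1}^p\ell_j,\qquad s=\max_{j\le q}\ell_j,\qquad R(h)=s^4+N^{-1}.
$$

Let $\xi$ be the vector of the numbers $(x'_j-x_j)/\ell_j$ over the continuous coordinates, and let $|\xi|$ be its $\ell_1$ norm. Put $z(x',x)=1$ for the Nadaraya–Watson estimator and $z(x',x)=(1,\xi^T)^T$ for the local linear estimator. In both cases $\hat m_h(x)$ is the intercept in the least squares regression of $Y_i$ on $z(X_i,x)$ with weights $K_h(X_i,x)$. It is set to zero if this regression is singular. For a weight function $w$, the loss is
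$$
\mathrm{ISE}(h)=\int\{\hat m_h(x)-m(u)\}^2w(x)f(x)\,dx .
$$

To describe its deterministic counterpart, let $P_hg(x)=(\prod_j\ell_j)^{-1}\int g(x',x)f(x')\,dx'$ and set
$$
S=P_h(K_hzz^T),\qquad \omega=e_1^TS^{-1}zK_h,
$$
$$
b_h=P_h\big(\omega\{m(u')-m(u)\}\big),\qquad \tau_h=P_h\big(\omega^2\sigma^2(u')\big),
$$
where $e_1$ is the first unit vector. Thus $b_h$ is the bias of the population fit. Finally, let
$$
M(h)=\int\big(b_h^2+N^{-1}\tau_h\big)\,wf\,dx .
$$

#### 2.1.2 Cross-Validation

Let $\hat m_{h,-i}$ be the estimator computed without observation $i$, and put
$$
\mathrm{CV}(h)=\frac1n\sum_i\{Y_i-\hat m_{h,-i}(X_i)\}^2w(X_i),\qquad \mathrm{CV}_0=\frac1n\sum_i\varepsilon_i^2w(X_i).
$$
Fix $0<\alpha<4/(p+4)$ and search over $\mathcal H_n=\{h:N\ge n^\alpha\}$. This set allows infinite bandwidths and uses no knowledge of which regressors are relevant. Let $\hat h$ be any measurable element of $\mathcal H_n$ with $\mathrm{CV}(\hat h)\le\inf_{\mathcal H_n}\mathrm{CV}+1/n$.

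### 2.2 The Limit of the Cross-Validated Bandwidths

#### 2.2.1 An Oracle Property over a Continuum of Bandwidths

We use four assumptions.

- **(A1)** Condition (1.3) holds, $m$ is twice continuously differentiable on $[0,1]^q$, and $\sigma^2$ is continuous and positive. For every $k$, $\sup_uE[|\varepsilon|^k\mid U=u]<\infty$.
- **(A2)** The density $f$ is positive and continuous on the range of $X$, with continuous first derivatives in $u$.
- **(A3)** The kernel is even and Lipschitz, with $0\le K(y)<1$ for $y\ne0$ and $K(y)\le Ce^{-|y|}$. Also $K(y)=1-\gamma y^2+o(y^2)$ as $y\to0$, for some $\gamma>0$. The weight $w$ is continuous, nonnegative and not identically zero. For the Nadaraya–Watson estimator, $w$ vanishes when $u$ is near the boundary of $[0,1]^q$.
- **(A4)** There is $c>0$ such that $\int b_h^2\,wf\,dx\ge cs^4$ for all $h$.

The Epanechnikov, biweight and Gaussian kernels satisfy (A3) after normalizing $K(0)=1$. Assumption (A4) says that smoothing over a relevant regressor creates bias. It plays the role of the identification and nondegeneracy conditions of Hall, Li and Racine. Lemma 5.3 gives conditions on $m$ and $w$ under which it holds for every design satisfying (A2).

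**Theorem 2.1.** *Under (A1)–(A3), for either estimator,*
$$
\sup_{h\in\mathcal H_n}\frac{|\mathrm{CV}(h)-\mathrm{CV}_0-M(h)|+|\mathrm{ISE}(h)-M(h)|}{R(h)}\to0
$$
*in probability. If (A4) also holds, then $\mathrm{ISE}(\hat h)/\inf_{\mathcal H_n}\mathrm{ISE}\to1$ in probability.*

#### 2.2.2 The Limiting Criterion

Put $\kappa=\int y^2K/\int K$ and $\nu=\int K^2/(\int K)^2$. For $j\le q$ and $t\in T$, define
$$
\beta_j(x,t)=\begin{cases}\tfrac12m_{jj}(u)+m_j(u)\,\partial_j\log\big\{f_U(u)E[L_t(V,v)\mid U=u]\big\},&\text{Nadaraya–Watson},\\[2pt] \tfrac12m_{jj}(u),&\text{local linear}.\end{cases} \tag{2.1}
$$
For the Nadaraya–Watson estimator let $\zeta=1$. For the local linear estimator let $\zeta$ consist of $1$ and the differences $V_k-v_k$ over the continuous $V_k$. Set
$$
A_t=E[L_t(V,v)\zeta\zeta^T\mid U=u],\qquad \Omega_t=e_1^TA_t^{-1}\zeta\,L_t(V,v),\qquad Q_t(x)=E[\Omega_t^2\mid U=u].
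$$
On $\Theta=(0,\infty)^q\times T$, with the product topology, define
$$
\Phi(a,t)=\int\Big[\kappa^2\Big\{\sum_{j\le q}a_j^2\beta_j(x,t)\Big\}^2+\frac{\nu^q\sigma^2(u)Q_t(x)}{a_1\cdots a_q\,f_U(u)}\Big]w(x)f(x)\,dx. \tag{2.2}
$$
Let $\Phi_*=\inf_\Theta\Phi$ and $\Phi_\infty=\inf_a\Phi(a,\infty)$, and let $\Theta_*$ be the set of minimizers of $\Phi$.

**Theorem 2.2.** *Assume (A1)–(A4). For either estimator, $\Theta_*$ is nonempty and compact, and $\Phi(\cdot,\infty)$ has a unique minimizer $a^\circ$. Moreover:*

*(a) Every neighborhood of $\Theta_*$ contains $(n^{1/(q+4)}\hat h_U,\hat h_V)$ with probability tending to one.*

*(b) In probability,*
$$
n^{4/(q+4)}\,\mathrm{ISE}(\hat h)\to\Phi_*,\qquad n^{4/(q+4)}\inf_{h\in\mathcal H_n:\,h_V=\infty}\mathrm{ISE}(h)\to\Phi_\infty .
$$

*(c) If $\Theta_*=\{(a^\circ,\infty)\}$, every coordinate of $\hat h_V$ tends to infinity in probability. If $\Phi_*<\Phi_\infty$, there is $C<\infty$ such that*
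$$
P\Big(\min_{j>q}\hat h_j\le C\Big)\to1. \tag{2.3}
$$

*(d) With probability tending to one, $\{j:\hat h_j\le n^{-1/(p+5)}\}=\{1,\dots,q\}$.*

**Remark 1.** Part (b) shows that the reduction of dimension survives dependence. Part (d) gives a consistent way to read relevance from the bandwidths: the relevant regressors are exactly those whose bandwidths tend to zero.

**Remark 2.** The search is sometimes restricted further, to $h_j\le n^C$ and $N\le n^{1-\alpha}$ with $\alpha<1/5$. Every point of $\Theta$ is then still a limit of rescaled admissible bandwidths. The conclusions about $\hat h$ therefore hold with the same proof.

#### 2.2.3 Failure of the Conjecture for the Nadaraya–Watson Estimator

At $t=\infty$ the function $\beta_j$ depends only on $u$. Put
$$
\beta^\circ(u)=\sum_{j\le q}(a^\circ_j)^2\beta_j(x,\infty),\qquad D=\sum_{j\le q}(a_j^\circ)^2m_j(u)\,\partial_j .
$$
Let $d_k(v',v)=(v'_k-v_k)^2$ if $V_k$ is continuous, and $d_k(v',v)=1\{v'_k\ne v_k\}$ otherwise. Define
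$$
\Delta_k=\int\beta^\circ(u)\,D\big\{E[d_k(V,v)\mid U=u]\big\}\,w(x)f(x)\,dx. \tag{2.4}
$$

**Theorem 2.3.** *Consider the Nadaraya–Watson estimator under (A1)–(A4).*

*(a) If $\Delta_k>0$ for some $k$, then $\Phi_*<\Phi_\infty$. Hence (2.3) holds, and $V$ is not smoothed out.*

*(b) Suppose that (1.2) holds and $V_1$ is continuous. There are smooth functions $\varphi(u)$ and $\chi(v_1)$ with the following property. Keep the law of $Y$ given $U$, keep (1.3), and replace $f$ by*
$$
f_\delta(x)=f(x)\{1+\delta\varphi(u)\chi(v_1)\}.
$$
*For small $|\delta|$, the law of $(U,Y)$ is unchanged and (A1)–(A4) hold. For every small $\delta>0$, (2.3) holds. If $r=1$, then for every small $\delta<0$, $\hat h_V\to\infty$ in probability.*

*(c) For $q=r=1$ and any kernel satisfying (A3), the infimum of $\Phi_*/\Phi_\infty$ over models and weights satisfying (A1)–(A4) is zero.*

**Remark 3.** If $V_k$ is continuous and $w$ depends only on $u$, averaging over $v$ gives
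$$
\Delta_k=\int\beta^\circ(u)\,D\{\operatorname{Var}(V_k\mid U=u)\}\,w(u)f_U(u)\,du .
$$
The first-order effect then comes from the conditional variance of the irrelevant regressor. It vanishes when that variance is constant, however strong the correlation with $U$.

#### 2.2.4 Validity of the Conjecture for the Local Linear Estimator

**Theorem 2.4.** *For the local linear estimator under (A1)–(A4), $\Theta_*=\{(a^\circ,\infty)\}$. Hence $n^{1/(q+4)}\hat h_U\to a^\circ$ and every coordinate of $\hat h_V$ tends to infinity, in probability.*

**Remark 4.** An infinite bandwidth leaves a regressor in the local linear fit as a linear term. When the local regressions are nonsingular, adding a linear function of the continuous regressors to $Y$ does not change $\mathrm{CV}$. The theorem therefore also covers partially linear models, where the bandwidths of the linear regressors diverge.

## 3 Examples

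In both examples $q=r=1$, $U$ is uniform on $[0,1]$, and
$$
Y=m(U)+\varepsilon,\qquad m(u)=(2u-1)^2,
$$
with $\varepsilon$ standard normal and independent of $(U,V)$. We use the Nadaraya–Watson estimator. The kernel and weight satisfy (A3), and $w(1/2,v)>0$ for some $v$. Lemma 5.3(a) gives (A4), and $\beta^\circ=4(a^\circ)^2$.

**A continuous regressor.** Let $\chi(v)=6v^2-6v+1$. On $[0,1]$ we have $\chi\ge-1/2$, $\int\chi=\int v\chi=0$ and $\int v^2\chi=1/30$. Take
$$
f(u,v)=1+m(u)\chi(v).
$$
Then $U$ and $V$ are uncorrelated, and $\partial_uE[(V-v)^2\mid U=u]=m'(u)/30$. Therefore
$$
\Delta_1=\frac{2(a^\circ)^4}{15}\int m'(u)^2\,wf\,dx>0 .
$$
By Theorems 2.2 and 2.3, the bandwidth of $V$ lies in a fixed compact subset of $(0,\infty)$ with probability tending to one.

**A binary regressor.** Let $P(V=1\mid U=u)=\pi(u)=\{1+m(u)\}/8$, and let $w$ depend only on $u$. Then
$$
\Delta_1=\frac{(a^\circ)^4}{2}\int m'(u)^2\{1-2\pi(u)\}\,w(u)\,du>0 .
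$$
Thus $\hat\lambda=1-1/\hat h_V$ stays bounded away from its conjectured limit $1$.

## 4 Discussion

The smoothing out of irrelevant variables was established under (1.2) by Hall, Racine and Li (2004) for conditional densities and by Hall, Li and Racine (2007) for regression. Under (1.2), the bias term of (2.2) does not depend on $t$, so Theorem 2.2 agrees with the latter result. Ouyang, Li and Racine (2009) found that removal can fail with positive probability when all regressors are discrete. That failure comes from sampling noise and occurs even under independence. The failure shown here comes from the limiting risk and has probability tending to one. Li and Racine (2004) analyzed cross-validated local linear regression with all bandwidths tending to zero. Lafferty and Wasserman (2008) select variables through bandwidths by a different, greedy procedure.

Theorem 2.1 is a tool, and its ingredients are known. Its formulation follows Conn and Li (2017), whose result concerns $K$-fold cross-validation with bounded responses and does not describe the selected bandwidth. The leave-one-out calculation is in the tradition of Härdle and Marron (1985) and Li (1987). Fan (1992) emphasized the design bias of (1.1) and its absence for local linear fitting. Hall and Presnell (1999) reweighted observations deliberately to remove such bias. The new point is that cross-validation uses an irrelevant regressor to carry out a reweighting of this kind.

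Our results are asymptotic, and we report no simulations. We have not treated relevant categorical regressors or conditional density estimation. If $\Theta_*$ contains both $(a^\circ,\infty)$ and other points, Theorem 2.2 does not say which is selected. None of these restrictions affects the counterexamples.

## 5 Proofs

Below, $c$ and $C$ are positive constants that do not depend on $n$, $h$ or $x$. We write $\|g\|_{C^1}=\sup|g|+\sup|\nabla_ug|$.

### 5.1 Bias and Variance over All Bandwidths

**Lemma 5.1.** *Assume (A1)–(A3).*

*(a) The eigenvalues of $S$ and $P_h(K_h^2zz^T)$ lie in $[c,C]$. Also $K_h\le Ce^{-|\xi|}$, $|\omega|\le Ce^{-|\xi|/2}$ and $c\le\tau_h\le C$.*

*(b) On the support of $w$, $|b_h|\le Cs^2$.*

*(c) For the Nadaraya–Watson estimator, the logarithmic derivative in (2.1) is bounded uniformly in $(x,t)$. As $s\to0$,*
$$
b_h(x)=\kappa\sum_{j\le q}h_j^2\beta_j(x,h_V)+o(s^2),
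$$
*uniformly in $h_V$ and in $x\in\operatorname{supp}w$. Replacing $f$ by a sufficiently close density $\tilde f$ changes $b_h$ on this support by at most $Cs^2\|\tilde f-f\|_{C^1}$.*

*Proof.* (a) If $h_j\le1$, the $j$th kernel factor is $K(\xi_j)$. If $h_j>1$, then $|\xi_j|\le1$. Hence $K_h\le Ce^{-|\xi|}$.

Change variables from $x'$ to $\xi$ in $P_h$. The domain of $\xi$ contains a cube of side $1/2$ with a vertex at the origin. On a fixed smaller cube, with the categorical coordinates of $x'$ equal to those of $x$, we have $K_h\ge1/2$. Since $c\le f\le C$, the eigenvalue bounds follow, and they imply the bounds on $\omega$ and $\tau_h$.

(b), (c) For the local linear estimator, $P_h(\omega\xi)=0$. We may therefore subtract $\nabla m(u)^T(u'-u)$ inside the definition of $b_h$. What remains is at most $Cs^2|\xi|^2$ in absolute value, which proves (b).

For the Nadaraya–Watson estimator, $b_h=J(f)/S$, where
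$$
J(g)=\Big(\prod_j\ell_j\Big)^{-1}\int K_h\{m(u')-m(u)\}g(x')\,dx' .
$$
If $s=1$, then $|J(g)|\le Cs^2\|g\|_{C^1}$ directly. If $s<1$, then $J(g)$ is the integral of
$$
\int\prod_{j\le q}K(\xi_j)\,\{m(u+h_U\xi_U)-m(u)\}\,g(u+h_U\xi_U,v')\,d\xi_U \tag{5.1}
$$
against the measure $(\prod_{j>q}\ell_j)^{-1}L_{h_V}(v',v)\,dv'$, whose mass lies in $[c,C]$. Products of vectors are coordinatewise.

For $x\in\operatorname{supp}w$, the domain in (5.1) contains $[-c/s,c/s]^q$, and the kernel tails outside this cube are exponentially small. Expand $m$ to second order and $g$ to first order. Odd moments of $K$ vanish, so (5.1) equals
$$
\Big(\int K\Big)^q\kappa\sum_{j\le q}h_j^2\big\{\tfrac12m_{jj}(u)g(u,v')+m_j(u)\partial_jg(u,v')\big\}
$$
plus a remainder bounded by $Cs^2\|g\|_{C^1}$. For $g=f$ the remainder is uniformly $o(s^2)$, by uniform continuity of the derivatives and dominated convergence.

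Let $F(u)$ be the integral of $f(u,v')$ against the same measure. Then $c\le F\le C$, $|\partial_jF|\le C$ and $S=(\int K)^qF+O(s)$. Up to a factor that does not depend on $u$, $F$ equals $f_U(u)E[L_{h_V}(V,v)\mid U=u]$. This proves (b), the bound on the logarithmic derivative, and the expansion. The last assertion holds because $J$ and $S$ are linear in the density, $|J(g)|\le Cs^2\|g\|_{C^1}$, and $S\ge c$. ∎

Put $\Phi_n(a,t)=n^{4/(q+4)}M(n^{-1/(q+4)}a,t)$.

**Lemma 5.2.** *Assume (A1)–(A3). If $(a_n,t_n)\to(a,t)$ in $\Theta$, then $\Phi_n(a_n,t_n)\to\Phi(a,t)$. Consequently $\Phi$ is continuous, and $\Phi_n\to\Phi$ uniformly on compact sets.*

*Proof.* Fix $x$ with $u$ in the open cube. Rescaling or reordering the nonconstant coordinates of $z$ does not change the intercept. We may therefore take $z=(\zeta,\xi_U)$ in the local linear case and $z=\zeta$ in the other. Let
$$
\tilde S=\iint\prod_{j\le q}K(\xi_j)\,L_{t_n}(v',v)\,zz^Tf(u+h_U\xi_U,v')\,d\xi_U\,dv'.
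$$
Define $\tilde S_2$ in the same way, with the kernel factors squared and an extra factor $\sigma^2(u+h_U\xi_U)$. Then
$$
N^{-1}\tau_h=(nh_1\cdots h_q)^{-1}\,e_1^T\tilde S^{-1}\tilde S_2\tilde S^{-1}e_1 .
$$
By dominated convergence and the symmetry of $K$, both matrices converge to positive definite block diagonal matrices. Their $\zeta$ blocks are
$$
\Big(\int K\Big)^qf_U(u)A_t\qquad\text{and}\qquad\Big(\int K^2\Big)^q\sigma^2(u)f_U(u)E[L_t^2\zeta\zeta^T\mid U=u].
$$
This gives the variance term of (2.2).

For the Nadaraya–Watson estimator, the bias term follows from Lemma 5.1(c) and the continuity of $\beta_j$ in $t$. For the local linear estimator, subtract the linear part of $m$ as before and expand to second order. The block structure gives
$$
n^{2/(q+4)}b_h(x)\to e_1^TA_t^{-1}E[L_t\zeta\mid U=u]\cdot\frac\kappa2\sum_{j\le q}a_j^2m_{jj}(u).
$$
The first factor equals one, because $E[L_t\zeta\mid U=u]=A_te_1$. Lemma 5.1(a) and (b) allow dominated convergence in $x$, which proves the first claim. The other two are standard consequences of convergence along all convergent sequences. ∎

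### 5.2 Sufficient Conditions for (A4)

**Lemma 5.3.** *Under (A1)–(A3), condition (A4) holds in each of the following cases.*

*(a) The estimator is Nadaraya–Watson, and for some $(u_0,v_0)$ with $w(u_0,v_0)>0$ we have $m(u)-m(u_0)\ge c\|u-u_0\|^2$ on $[0,1]^q$.*

*(b) The estimator is local linear, $w$ is everywhere positive, and the Hessian of $m$ is everywhere positive definite.*

*Proof.* (a) The point $u_0$ is interior, so $\nabla m(u_0)=0$ and $m_{jj}(u_0)>0$. By Lemma 5.1(c), there is $s_0>0$ such that $b_h\ge cs^2$ on a fixed neighborhood of $(u_0,v_0)$ whenever $s\le s_0$.

For $s>s_0$, use $\omega\ge0$, $P_h\omega=1$, and the bound $\omega\ge c$ on the small cube in the proof of Lemma 5.1. These give
$$
b_h(x)=P_h\big(\omega\{m(u')-m(u_0)\}\big)-\{m(u)-m(u_0)\}\ge cs^2-C\|u-u_0\|^2 .
$$
The right side is at least $cs^2/2$ on a smaller fixed neighborhood. Integration proves (A4).

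(b) Let $\Pi_x$ be the probability law of $x'$ with density proportional to $K_h(x',x)f(x')$. Let $\mu_h(x)$ and $\Gamma$ be the mean and covariance of $\xi$ under $\Pi_x$. Put $g=m(u')-m(u)-\nabla m(u)^T(u'-u)$. The least squares formula and Lemma 5.1(a) give
$$
b_h(x)=E_{\Pi_x}g-\mu_h(x)^T\Gamma^{-1}\operatorname{Cov}_{\Pi_x}(\xi,g)\ge\{c-C|\mu_h(x)|\}s^2 .
$$
It suffices to show that, for each $c_1>0$, the measure of $\{x:|\mu_h(x)|<c_1\}$ is bounded below uniformly in $h$.

Suppose this measure tends to zero along a sequence. Pass to a subsequence with $h\to h^*\in[0,\infty]^p$, and let $I$ be the set of continuous coordinates with $h^*_j>0$. For almost every $x$, $\mu_h(x)\to\mu^*(x)$, where $\mu^*_j=0$ for $j\notin I$ by symmetry of $K$. The coordinates in $I$ are the corresponding weighted means on the slice where the other continuous coordinates are held fixed. In particular, $\mu^*$ is continuous.

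The map $x_I\mapsto x_I+\ell^*_I\mu^*_I(x)$ is a weighted mean of points of $[0,1]^I$. Brouwer's theorem gives it a fixed point, which is a zero of $\mu^*$. Thus $\{|\mu^*|<c_1\}$ has positive measure. Fatou's lemma gives a contradiction. ∎

## 6 Appendix: Proofs for Section 2

### 6.1 Proof of Theorem 2.1

We use the inequalities of Whittle (1960). If the $\varepsilon_i$ are independent and centered, with uniformly bounded moments of order $2k$, where $k\ge2$, then for every vector $g$ and matrix $G$,
$$
\|g^T\varepsilon\|_{L_k}\le C_k\|g\|_2,\qquad \|\varepsilon^TG\varepsilon-E\varepsilon^TG\varepsilon\|_{L_k}\le C_k\|G\|_F. \tag{6.1}
$$
Write $A\prec B$ if, for all $c_1,c_2>0$, we have $\sup_{h\in\mathcal H_n}P(|A|>n^{c_1}B)\le n^{-c_2}$ for large $n$. The first three steps treat a fixed $h$.

*Step 1: the design.* Suppose that $|g(x',x)|\le Ce^{-|\xi|/2}$ and that $g$ is Lipschitz in the continuous coordinates of $x$ with constant $n^C$. The variables $g(X_i,x)$ are bounded and have variance at most $CN/n$. Bernstein's inequality on a polynomially fine grid of points $x$ gives
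$$
\sup_x\Big|N^{-1}\sum_ig(X_i,x)-P_hg(x)\Big|\prec N^{-1/2}. \tag{6.2}
$$
Deleting one observation changes the average by $O(1/N)$. Since $\ell_j\ge1/n$, we may apply (6.2) to $e^{-|\xi|/2}$ and to the entries of
$$
K_hzz^T,\qquad K_h^2zz^T\sigma^2(u'),\qquad K_hz\{m(u')-m(u)\}/s .
$$
Because $N\ge n^\alpha$, all empirical versions of $S$ have eigenvalues at least $c$, outside an event whose probability is smaller than any power of $n$.

*Step 2: the weights.* We treat two cases together. In the first, $d\mu=wf\,dx$ and the fit is $\hat m_h(x)$. In the second, $\mu=n^{-1}\sum_iw(X_i)\delta_{X_i}$ and the fit at $X_i$ is $\hat m_{h,-i}(X_i)$. Write the fit as $\sum_jW_j(x)Y_j$, and put $B(x)=\sum_jW_j(x)\{m(U_j)-m(u)\}$. The weights depend only on the design and sum to one.

By Step 1, $|W_j(x)|\le CN^{-1}e^{-|\xi(X_j,x)|/2}$. This bound is symmetric in its two points. Hence, outside a similarly negligible event,
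$$
|W_j|\le C/N,\qquad\sum_j|W_j|\le C,\qquad\int|W_j|\,d\mu\le C/n. \tag{6.3}
$$
Step 1 also gives, uniformly in $x$,
$$
B-b_h\prec sN^{-1/2}\le N^{-1/4}R^{1/2},\qquad \sum_jW_j^2\sigma^2(U_j)-\frac{\tau_h}N\prec N^{-1/2}R .
$$
By Lemma 5.1, $|b_h|\le CR^{1/2}$ on the support of $w$, so $B\prec R^{1/2}$ there. The function $(b_h^2+\tau_h/N)w$ is bounded by $CR$. Hoeffding's inequality shows that its empirical mean differs from $M(h)$ by $\prec n^{-1/2}R$. In both cases, therefore,
$$
\int\Big\{B^2+\sum_jW_j^2\sigma^2(U_j)\Big\}d\mu-M(h)\prec N^{-1/4}R. \tag{6.4}
$$

*Step 3: the errors.* The squared error of the fit, integrated against $\mu$, is
$$
\mathcal L=\int B^2d\mu+2g^T\varepsilon+\varepsilon^TG\varepsilon,\qquad g_j=\int BW_j\,d\mu,\quad G_{jk}=\int W_jW_k\,d\mu .
$$
By (6.3), $\|g\|_2\prec(R/n)^{1/2}$, $\max|G_{jk}|\le C/(nN)$ and $\sum_{j,k}|G_{jk}|\le C$. Thus $\|G\|_F^2\le CR/n$. Apply (6.1) conditionally on the design and use Markov's inequality. Together with (6.4), this gives
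$$
\mathcal L-M(h)\prec N^{-1/4}R+(R/n)^{1/2}.
$$
In the first case $\mathcal L=\mathrm{ISE}(h)$. In the second,
$$
\mathrm{CV}(h)-\mathrm{CV}_0=\mathcal L-\frac2n\sum_iw(X_i)B(X_i)\varepsilon_i-\frac2n\sum_{i\ne j}w(X_i)W_j(X_i)\varepsilon_i\varepsilon_j .
$$
The last two terms are conditionally centered, and both are $\prec(R/n)^{1/2}$ by (6.1) and (6.3).

Since $N\le ns^q$, we have $R\ge n^{-4/(q+4)}\ge n^{-4/5}$. Both differences in the theorem are therefore $\prec n^{-c_0}R$, where $c_0=\min(\alpha/4,1/10)$.

*Step 4: the continuum.* Use the inverse bandwidths $\theta_j=1/h_j\in[0,n]$. Since $1/\ell_j=\max(\theta_j,1)$, the quantities $K_h$, $z$, $N^{-1}$ and $s$ are Lipschitz in $\theta$ with constant $n^C$. Take an $n^{-C'}$-net of $\mathcal H_n$ in these coordinates, of polynomial cardinality.

With probability tending to one, $\max_i|Y_i|\le n$, and at every net point the eigenvalue bounds hold and both differences are at most $n^{-c_0/2}R$. On this event, for large $C'$, the empirical matrices are uniformly invertible throughout $\mathcal H_n$. Moving to the nearest net point then changes $\mathrm{CV}$, $\mathrm{ISE}$, $M$ and $R$ by at most $n^{-2}$. This proves the first assertion.

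Under (A4), Lemma 5.1(a) gives $M\ge cR$. Hence, uniformly over $\mathcal H_n$,
$$
\mathrm{CV}-\mathrm{CV}_0=M\{1+o_P(1)\},\qquad \mathrm{ISE}=M\{1+o_P(1)\}. \tag{6.5}
$$
The second assertion follows because $1/n=o(\inf M)$. ∎

### 6.2 Proof of Theorem 2.2

Since $M\ge cR$, a bound $\Phi_n(a,t)\le C$ implies, for large $n$, that
$$
\max_ja_j\le C',\qquad\prod_ja_j\prod_k\min(t_k,1)\ge1/C'.
$$
These inequalities define a compact subset of $\Theta$. Passing to the limit in $M\ge cR$ also gives
$$
\Phi(a,t)\ge c\Big\{\max_ja_j^4+\Big(\prod_ja_j\prod_k\min(t_k,1)\Big)^{-1}\Big\}. \tag{6.6}
$$
Thus the continuous function $\Phi$ has compact sublevel sets, and both $\Phi_*$ and $\Phi_\infty$ are attained. In the variables $y_j=a_j^2$, the function $\Phi(\cdot,\infty)$ is a convex quadratic plus a positive multiple of the strictly convex function $\prod_jy_j^{-1/2}$. Its minimizer is therefore unique.

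Every fixed point of $\Theta$ corresponds to a bandwidth in $\mathcal H_n$ for large $n$. Put $\hat a=n^{1/(q+4)}\hat h_U$. By (6.5) and Lemma 5.2,
$$
\Phi_n(\hat a,\hat h_V)\le\Phi_*+o_P(1).
$$
Hence $(\hat a,\hat h_V)$ lies in a fixed compact set with probability tending to one. Uniform convergence on that set gives $\Phi(\hat a,\hat h_V)\to\Phi_*$ in probability. This proves (a) and, by (6.5), the first limit in (b). The same argument restricted to $t=\infty$ proves the second.

The first claim of (c) follows from (a). If $\Phi_*<\Phi_\infty$, the continuous function $\min_kt_k$ is finite on the compact set $\Theta_*$. It is therefore bounded on a neighborhood of $\Theta_*$, and (2.3) follows.

Finally, $\hat h_U=O_P(n^{-1/(q+4)})$, while the coordinates of $\hat h_V$ are bounded away from zero with probability tending to one. This proves (d). ∎

### 6.3 Proof of Theorem 2.3

*Part (a).* Let every coordinate of $t$ except the $k$th be infinite. Put $\eta=\gamma/t_k^2$ if $V_k$ is continuous, and $\eta=1/t_k$ otherwise. As $\eta\to0$, we have $L_t=1-\eta d_k+o(\eta)$ uniformly. The conditional density $f(v'\mid u)$ has bounded derivatives in $u$, and
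$$
\partial_jE[L_t\mid U=u]=\int(L_t-1)\,\partial_jf(v'\mid u)\,dv'.
$$
Therefore, uniformly in $x$,
$$
\partial_j\log E[L_t\mid U=u]=-\eta\,\partial_jE[d_k\mid U=u]+o(\eta), \tag{6.7}
$$
whereas
$$
Q_t=1+\frac{\operatorname{Var}(L_t\mid U=u)}{E[L_t\mid U=u]^2}=1+O(\eta^2). \tag{6.8}
$$
Substitution in (2.2) gives
$$
\Phi(a^\circ,t)=\Phi_\infty-2\kappa^2\Delta_k\,\eta+o(\eta).
$$
If $\Delta_k>0$, this is smaller than $\Phi_\infty$ for small $\eta>0$.

*Part (b).* In the independent model, put
$$
\rho(u)=\beta^\circ(u)\int w(u,v)f(u,v)\,dv .
$$
This function is continuous and has compact support in the open cube. It is not identically zero, because (A4) and Lemma 5.1(c) give $\int(\beta^\circ)^2wf>0$. We first show that some smooth $\varphi$ satisfies
$$
\int\rho\,D\varphi\,du>0. \tag{6.9}
$$
Otherwise the integral vanishes for every smooth $\varphi$, and hence for every $C^1$ function. Multiply the $C^1$ vector field $D$ by a smooth cutoff that equals one on the support of $\rho$ and vanishes near the boundary. Let $\Psi_y$ be the flow of the resulting field. For smooth $\varphi$,
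$$
\frac d{dy}\int(\varphi\circ\Psi_y)\,\rho\,du=\int\rho\,D(\varphi\circ\Psi_y)\,du=0 .
$$
The diffeomorphisms $\Psi_y$ thus preserve the signed measure $\rho\,du$, and so they preserve its total variation $|\rho|\,du$. Differentiating $\int(m\circ\Psi_y)|\rho|\,du$ at $y=0$ gives
$$
\int|\rho|\sum_j(a_j^\circ)^2m_j^2\,du=0 .
$$
Then $\nabla m=0$ on the nonempty open set $\{\rho\ne0\}$. By (2.1), $\beta^\circ=0$ there, a contradiction. This proves (6.9).

Let $\chi$ be the quadratic polynomial with
$$
E\chi(V_1)=E[V_1\chi(V_1)]=0,\qquad E[V_1^2\chi(V_1)]=1
$$
in the independent model. For small $|\delta|$, $f_\delta$ is a positive density with marginal $f_U$. The last assertion of Lemma 5.1(c) shows that (A4) holds, with a constant uniform in small $\delta$.

At $t=\infty$, the perturbation changes only the integrating density in (2.2). Hence $\Phi_\delta(a,\infty)=\Phi_0(a,\infty)\{1+O(\delta)\}$ uniformly in $a$, and the minimizers satisfy $a^\circ_\delta\to a^\circ$. By the choice of $\chi$,
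$$
\partial_jE_\delta[(V_1-v_1)^2\mid U=u]=\delta\,\partial_j\varphi(u).
$$
It follows that $\Delta_1=\delta\{\int\rho\,D\varphi\,du+o(1)\}$. Part (a) now proves the claim for $\delta>0$.

Next let $r=1$ and $\delta\uparrow0$, and let $(a_\delta,t_\delta)$ be any minimizer of $\Phi_\delta$. Under independence the bias term does not depend on $t$, and (6.8) shows that $Q_t>1$ for $t\ne\infty$. Thus $\Phi_0$ has the unique minimizer $(a^\circ,\infty)$. Moreover, $\Phi_\delta\to\Phi_0$ uniformly on compact sets, and (6.6) holds uniformly in small $\delta$. Hence $(a_\delta,t_\delta)\to(a^\circ,\infty)$.

Put $\eta=\gamma/t_\delta^2$. If $\eta>0$, then uniformly in $x$,
$$
\partial_j\log E_\delta[L_{t_\delta}\mid U=u]=\delta\,\partial_j\varphi\,\frac{E_0[L_{t_\delta}\chi]}{E_\delta[L_{t_\delta}\mid U=u]}=-\delta\eta\,\partial_j\varphi\,\{1+o(1)\}.
$$
Expand the squared bias, drop the nonnegative quadratic term, and use $Q_t\ge1$. This gives
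$$
\Phi_\delta(a_\delta,t_\delta)-\Phi_\delta(a_\delta,\infty)\ge-2\kappa^2\delta\eta\Big\{\int\rho\,D\varphi\,du+o(1)\Big\}.
$$
The right side is positive for small $\delta<0$, contradicting minimality. So $t_\delta=\infty$, and Theorem 2.2(c) applies.

*Part (c).* Choose a $C^2$ function $m$ with $m(u)-m(1/4)\ge c(u-1/4)^2$ and $m'=1$ on $[1/2,1]$. Use independent standard normal errors and, with $\chi$ from Section 3, the density
$$
f(u,v)\propto e^{\delta u}\{1+u\chi(v)\},\qquad\delta>0 .
$$
First take a weight $w_0$ supported where $1/2<u<1$. On its support, $\beta_1(x,\infty)=\delta$. By (6.7),
$$
\beta_1(x,t)=\delta-\eta/30+o(\eta),\qquad\eta=\gamma/t^2 .
$$
Choose $t$ so that $\eta=30\delta$. As $\delta\to0$, we then have $\beta_1(x,t)=o(\delta)$ and $Q_t\to1$ uniformly. Since $\inf_{a>0}(Aa^4+B/a)$ is a constant multiple of $A^{1/5}B^{4/5}$, the ratio $\inf_a\Phi(a,t)/\Phi_\infty$ tends to zero.

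Given $c_1>0$, fix $\delta$ and $(a,t)$ with $\Phi(a,t)<c_1\Phi_\infty$. Add to $w_0$ a small multiple of an admissible weight that is positive at $u=1/4$. Because $\Phi$ is linear and nondecreasing in the weight, the strict inequality persists. Lemma 5.3(a) now gives (A4), and $\Phi_*/\Phi_\infty<c_1$. ∎

### 6.4 Proof of Theorem 2.4

The bias term of (2.2) does not depend on $t$. It therefore suffices to show that $Q_t(x)>Q_\infty(x)$ for $t\ne\infty$ and almost every $x$. This is a Gauss–Markov argument.

Fix $x$ with its continuous coordinates in $(0,1)$, and take all expectations given $U=u$. For every $t$ we have $E[\Omega_t\zeta]=e_1$. Since $\Omega_\infty=e_1^TA_\infty^{-1}\zeta$, it follows that $E[\Omega_t\Omega_\infty]=e_1^TA_\infty^{-1}e_1=Q_\infty$. Hence
$$
Q_t-Q_\infty=E[(\Omega_t-\Omega_\infty)^2].
$$

Suppose the right side is zero. By continuity and the positivity of $f$,
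$$
L_t(v',v)\,g_t(v')=g_\infty(v')\quad\text{for all }v',
$$
where $g_t=e_1^TA_t^{-1}\zeta$ is affine in the continuous coordinates and does not depend on the others. Taking $v'=v$ gives $g_\infty(v)=g_t(v)=e_1^TA_t^{-1}e_1>0$.

Choose $k$ with $t_k<\infty$. If $V_k$ is continuous, add the identities at $v'=v\pm ye_k$ for small $y>0$. The linear terms cancel, leaving $K(y/t_k)=1$, contrary to (A3). If $V_k$ is categorical, change only the $k$th coordinate of $v$. This gives $1-1/t_k=1$, again a contradiction.

Thus $\Phi(a,t)>\Phi(a,\infty)$ whenever $t\ne\infty$, and Theorem 2.2 completes the proof. ∎
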